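\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frp}{\mathfrak{p}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

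\begin{document}

\title{Test modules via a rank count on $p^{-e}$-linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blickle proved that test modules over algebras of $p^{-e}$-linear maps exist in three situations, with a different argument for each. We replace these arguments by a single short one, which uses only linear algebra at the generic points and Nakayama's lemma. It applies to every coherent module over every Cartier algebra on an $F$-finite noetherian ring, and so settles the $F$-finite case of Blickle's existence question. It follows that coherent $F$-pure modules over such rings have finite length. An example shows that $F$-finiteness cannot be omitted.
\end{abstract}

\section{Introduction}
Let $R$ be a noetherian ring of prime characteristic $p$. The test ideal of $R$, which originates in tight closure theory \cite{HH90}, measures the singularities of $R$. Schwede \cite{Sch11} described test ideals as the smallest ideals that are generically the unit ideal and are stable under a given algebra $\CC$ of $p^{-e}$-linear maps. Blickle \cite{Bli13} extended this to a definition of the test module $\tau(M,\CC)$ of any coherent $\CC$-module $M$. The difficulty with such a definition is to show that a smallest submodule exists.

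The main theorem of \cite{Bli13} (Corollary~3.16 and Theorem~4.13 there) does this for $F$-finite $R$ in three cases: if $M\subseteq R$, if $\CC$ is principally generated, and if $R$ is of finite type over an $F$-finite field. The first case is reduced to regular rings and then to Kunz's theorem. The second is deduced from the work of Blickle and B\"ockle \cite{BB11}, which builds on Gabber's \cite{Gab04}. The third rests on the degree estimates of Anderson \cite{And00}. The general case is posed as \cite[Question~5.1]{Bli13}, see also \cite[Section~5]{ES14}. The later accounts known to us, such as \cite{BS19} and \cite[Section~2]{Aji26}, also restrict the ring, the algebra or the module.

Our purpose is to show that the case distinction, and with it all three tools, can be dispensed with.

\begin{theorem*}[cf.\ Theorem~\ref{t.exist}, Corollary~\ref{t.length}]
Let $R$ be noetherian and $F$-finite, $\CC$ any $R$-Cartier algebra and $M$ any coherent $\CC$-module. Then $\tau(M,\CC)$ exists, and every chain of $F$-pure $\CC$-submodules of $M$ is finite.
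\end{theorem*}

Here is the idea. One may assume that $M$ is $F$-pure and $R$ is reduced. Let $U_n$ be the module of those $p^{-n}$-linear maps $R\to M$ which send $I_N=\Ann_R(M/N)$ into $N$ for every $\CC$-submodule $N$. Adjunction embeds $U_{n+1}$ into $F^\flat U_n=\Hom_R(F_*R,U_n)$, a module of the same rank as $U_n$. If $n$ is chosen so that $U_n$ has minimal rank, the cokernel is torsion. Unwinding this gives one non-zero-divisor $c$ with $cI_N\subseteq I_N^{[p]}$ for all $N$, and Nakayama's lemma shows that $cM$ generates the test module.

The closest earlier argument is the one for a single operator in \cite[Lemma~13.3]{Gab04} and \cite[Section~4]{BB11}. There the adjoint map $M\to F^{e\flat}M$ is generically an isomorphism, and this excludes torsion quotients on a dense open set. We borrow that principle. With several operators no such isomorphism is available for $M$ itself, and the new point is that it is available for one of the maps $U_{n+1}\to F^\flat U_n$. Expressing compatibility by an inclusion $cI\subseteq I^{[p]}$ goes back to Fedder \cite{Fed83}.

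The link between test modules and finite length holds for all noetherian rings, in the following form.

\begin{theorem*}[cf.\ Theorem~\ref{t.equiv}]
Let $R$ be noetherian and $M$ a coherent $\CC$-module. Every chain of $F$-pure submodules of $M$ is finite if and only if every subquotient of $M$ has a test module.
\end{theorem*}

In \cite[Theorem~3.9]{Bli13} this is stated with submodules in place of subquotients. For $F$-finite rings that statement is contained in our first theorem, since both conditions always hold. For general noetherian rings the change is necessary, as Example~\ref{e.counter} shows.

For completeness, Section~\ref{s.discrete} recovers the remaining result announced in the introduction of \cite{Bli13}, the discreteness of jumping numbers in the finite type case. This is the only place where degrees of polynomials occur, and we claim no new method there. None of our proofs relies on a result of the papers cited above.

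\subsection*{Notation and Conventions}
The ring $R$ is a commutative noetherian $\mathbb{F}_p$-algebra. We write $F^e_*R$ for $R$ with the module structure $r\cdot x=r^{p^e}x$, and call $R$ \emph{$F$-finite} if $F_*R$ is finitely generated. The ideal $I^{[p]}$ is generated by the $p$th powers of the elements of $I$, and $R^\circ$ is the set of elements lying in no minimal prime. Results of \cite{Bli13} are numbered as in its arXiv version.

\section{Cartier algebras and $F$-pure modules}
We recall the definitions from \cite{Bli13} and reprove the elementary facts from there that we need. An additive map $\phi$ of $R$-modules is \emph{$p^{-e}$-linear} if $\phi(r^{p^e}m)=r\phi(m)$ for all $r$ and $m$. An \emph{$R$-Cartier algebra} is a graded ring $\CC=\bigoplus_{e\geq0}\CC_e$ with a surjective ring map $R\to\CC_0$ such that $r\phi=\phi r^{p^e}$ for $r\in R$ and $\phi\in\CC_e$. Put $\CC_+=\bigoplus_{e\geq1}\CC_e$.

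A left $\CC$-module $M$ is \emph{coherent} if it is finitely generated over $R$, and \emph{$F$-pure} if $\CC_+M=M$. Quotients of $F$-pure modules and sums of $F$-pure submodules are $F$-pure. In particular $M$ has a largest $F$-pure submodule $\underline{M}$. If $M$ is $F$-pure, then $M=\CC_+^nM$, and so
\begin{equation}\label{e.high}
  M=\sum_{e\geq n}\CC_eM\qquad\text{for every } n\geq0 .
\end{equation}

\begin{definition}
Let $M$ be coherent. A submodule $N$ \emph{agrees generically} with a submodule $P$ if $N_\eta=P_\eta$ at each generic point $\eta$ of $\Supp P$. The \emph{test module} $\tau(M,\CC)$ is the smallest $\CC$-submodule of $M$ agreeing generically with $\underline{M}$, if there is one.
\end{definition}

If $N$ agrees generically with $\underline{M}$, then so does $N\cap\underline{M}$. Hence $M$ may always be replaced by $\underline{M}$ in the search for a test module.

\begin{lemma}\label{t.basic}
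Let $M$ be a $\CC$-module.
\begin{enumerate}
\item If $L$ is an $R$-submodule with $L\subseteq\CC_+L$, then $\CC L$ is $F$-pure, and so $L\subseteq\underline{M}$.
\item If $M$ is $F$-pure, then so is $\CC cM$ for every $c\in R$.
\item If $M$ is $F$-pure, then $\Ann_R(M/N)$ is a radical ideal for every $\CC$-submodule $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $\CC_+\CC L=\CC_+L=\CC L$. Part (b) follows, since $cM=\sum_{e\geq1}\CC_ec^{p^e}M\subseteq\CC_+cM$. For (c), if $r^{p^n}M\subseteq N$, then \eqref{e.high} gives $rM=\sum_{e\geq n}\CC_er^{p^e}M\subseteq N$.
\end{proof}

In \cite{Bli13} the module $\underline{M}$ is introduced as the stable value of $\CC_+^nM$. The next lemma, proved by Gabber's argument \cite[Lemma~13.1]{Gab04}, shows that this is the same module. It plays no other part in the existence proof.

\begin{lemma}\label{t.stable}
If $M$ is coherent, then $\CC_+^nM=\underline{M}$ for $n\gg0$.
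\end{lemma}
\begin{proof}
Put $M_n=\CC_+^nM\supseteq\underline{M}$. The ideals $\Ann_R(M_n/\underline{M})$ ascend to a stable value $J$. Suppose that $J\neq R$, and let $\eta$ be a prime minimal over $J$. For large $n$ the module $(M_n/\underline{M})_\eta$ has finite length, so $xM_n\subseteq M_{n+1}$ for some $n$ and some $x\notin\eta$. Then $x^2M_n\subseteq x\CC_+M_n\subseteq\CC_+x^2M_n$. Lemma~\ref{t.basic}(a) gives $x^2\in J\subseteq\eta$, a contradiction.
\end{proof}

\section{Test modules}

\subsection{Existence over $F$-finite rings}
Let $R$ be $F$-finite and $U$ a finitely generated $R$-module. We denote by $F^{e\flat}U=\Hom_R(F^e_*R,U)$ the group of $p^{-e}$-linear maps $R\to U$, and abbreviate $F^{1\flat}$ to $F^\flat$. We always regard $F^{e\flat}U$ as an $R$-module through its \emph{right} structure
\[
  (v\cdot r)(x)=v(rx).
\]
The usual, or left, structure on $\Hom_R(F^e_*R,U)$ is given by $rv=v\cdot r^{p^e}$. Hence $F^{e\flat}U$ is finitely generated and its formation commutes with localization, as both statements hold for the left structure.

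If $R$ is reduced, put $\rk U=\sum_\eta\dim_{R_\eta}U_\eta$, where $\eta$ runs through the minimal primes. This rank is additive in exact sequences, and a module of rank zero is killed by an element of $R^\circ$. We need two standard pieces of linear algebra.

\begin{lemma}\label{t.linalg}
Let $R$ be reduced and $F$-finite.
\begin{enumerate}
\item One has $\rk F^\flat U=\rk U$ for every finitely generated $R$-module $U$.
\item There are $s\in R^\circ$ and finitely many $b_i\in R$ and $\sigma_i\in F^\flat R$ such that $sx=\sum_i\sigma_i(x)^pb_i$ for all $x\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a) we may assume that $R=k$ is a field. The left dimension of $\Hom_k(F_*k,U)$ is $[k:k^p]\dim U$, and it is also $[k:k^p]$ times the right dimension.

For (b) let $K=\prod_\eta R_\eta$ be the total ring of fractions. Choose a basis of each factor over its subfield of $p$th powers. This gives $b_i'\in K$ and $p^{-1}$-linear maps $\sigma_i'\colon K\to K$ with $x=\sum_i\sigma_i'(x)^pb_i'$. The $R$-modules $\sigma_i'(R)$ are finitely generated, so they and the $b_i'$ have a common denominator $h\in R^\circ$. Take $\sigma_i=h\sigma_i'$, $b_i=hb_i'$ and $s=h^{p+1}$.
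\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{t.key}
Let $R$ be reduced and $F$-finite, and let $M$ be a coherent $F$-pure $\CC$-module. For a $\CC$-submodule $N$ put $I_N=\Ann_R(M/N)$. Then there is $c\in R^\circ$ such that
\[
  cI_N\subseteq I_N^{[p]}\qquad\text{for all }N.
\]
\end{proposition}
\begin{proof}
For $n\geq0$ consider the $R$-submodule
\[
  U_n=\{\,u\in F^{n\flat}M \mid u(I_N)\subseteq N\text{ for all $\CC$-submodules }N\subseteq M\,\}
\]
of $F^{n\flat}M$. Each $U_n$ detects the ideals $I_N$, in the sense that for $r\in R$
\begin{equation}\label{e.detect}
  u(r)\in N\text{ for all }u\in U_n\quad\Longrightarrow\quad r\in I_N .
\end{equation}
Indeed, let $e\geq n$, $\phi\in\CC_e$ and $m\in M$. The map $u(x)=\phi(x^{p^{e-n}}r^{p^e-p^{e-n}}m)$ is $p^{-n}$-linear, and it lies in $U_n$ because $\phi(I_{N'}M)\subseteq N'$ for every $\CC$-submodule $N'$. Hence $r\phi(m)=u(r)\in N$. By \eqref{e.high} the elements $\phi(m)$ generate $M$, and \eqref{e.detect} follows.

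Next, if $w\in U_{n+1}$ and $x\in R$, then the map $w_x\colon y\mapsto w(xy^p)$ lies in $U_n$. We have $w_{r^px}=w_x\cdot r$ and $(w\cdot r)_x=w_{rx}$. Thus we obtain an $R$-linear map
\[
  \iota\colon U_{n+1}\longrightarrow F^\flat U_n,\qquad w\longmapsto(x\mapsto w_x),
\]
which is injective since $w(x)=w_x(1)$. Now fix $n$ such that $\rk U_n$ is minimal. By Lemma~\ref{t.linalg}(a) we have $\rk F^\flat U_n=\rk U_n\leq\rk U_{n+1}$, so the cokernel of $\iota$ is killed by some $d\in R^\circ$.

Let $\sigma\in F^\flat R$ and $u\in U_n$. The map $v\colon x\mapsto u\cdot\sigma(x)$ belongs to $F^\flat U_n$, so $v\cdot d=\iota(w)$ for some $w\in U_{n+1}$. For $x\in I_N$ this gives
\[
  u(\sigma(dx))=v(dx)(1)=w_x(1)=w(x)\in N .
\]
As $u$ was arbitrary, \eqref{e.detect} shows that $\sigma(dx)\in I_N$. With the notation of Lemma~\ref{t.linalg}(b) we conclude that $sdx=\sum_i\sigma_i(dx)^pb_i\in I_N^{[p]}$. So $c=sd$ has the required property.
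\end{proof}

\begin{theorem}\label{t.exist}
Let $R$ be $F$-finite, $\CC$ an $R$-Cartier algebra and $M$ a coherent $\CC$-module. Then $\tau(M,\CC)$ exists. It equals $\CC c\underline{M}$ for some $c\in R$, and in particular it is $F$-pure.
\end{theorem}
\begin{proof}
We may assume that $M=\underline{M}\neq0$. The ideal $J=\Ann_RM$ is radical by Lemma~\ref{t.basic}(c). Passing to $R/J$ and its Cartier algebra $\CC/\CC J$, we may assume that $R$ is reduced and $\Supp M=\Spec R$. Take $c\in R^\circ$ as in Proposition~\ref{t.key}. Then $\CC cM$ agrees generically with $M$, and it is $F$-pure by Lemma~\ref{t.basic}(b).

Let $N$ be any $\CC$-submodule agreeing generically with $M$, and put $I=I_N$. Then $I$ lies in no minimal prime, so $I_\frp\neq0$ for every prime $\frp$. If some prime $\frp\supseteq I$ did not contain $c$, we would have
\[
  I_\frp=cI_\frp\subseteq I_\frp^{[p]}\subseteq\frp I_\frp ,
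\]
contrary to Nakayama's lemma. Hence $c\in\sqrt{I}$, and $\sqrt{I}=I$ by Lemma~\ref{t.basic}(c). This means that $cM\subseteq N$, and so $\CC cM\subseteq N$.
\end{proof}

\subsection{Finite length}
The passage from test modules to finite length is the induction of \cite{BB11} and \cite[Theorem~3.9]{Bli13}. We run it on submodules rather than on the dimension, which need not be finite here.

\begin{theorem}\label{t.equiv}
Let $R$ be noetherian and $M$ a coherent $\CC$-module. Every chain of $F$-pure submodules of $M$ is finite if and only if every subquotient of the $\CC$-module $M$ has a test module.
\end{theorem}
\begin{proof}
Assume that all subquotients have test modules. Since $M$ is noetherian, it suffices to prove the descending chain condition, and we may assume it for $M/L$ whenever $L\neq0$. Let $M_1\supseteq M_2\supseteq\cdots$ be non-zero $F$-pure submodules. Their supports stabilize, and then so do their lengths at the finitely many generic points. After dropping finitely many terms, all $M_i$ agree generically with $M_1$. They therefore contain $L=\tau(M_1,\CC)\neq0$, and the chain of the $M_i/L$ stabilizes.

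Conversely, assume that all chains are finite. This property is inherited by submodules. It is also inherited by quotients: if $N/L\subseteq M/L$ is $F$-pure, then $N=\underline{N}+L$ by Lemma~\ref{t.stable}, so the order-preserving map $N/L\mapsto\underline{N}$ is injective. It therefore suffices to find $\tau(M,\CC)$ when $M$ is $F$-pure. Let $P$ be minimal among the $F$-pure submodules agreeing generically with $M$, and let $N$ be any $\CC$-submodule agreeing generically with $M$. By prime avoidance, $cM\subseteq N$ for some $c$ lying in no generic point of $\Supp M$. Then $\CC cP\subseteq P\cap N$ agrees generically with $M$ and is $F$-pure by Lemma~\ref{t.basic}(b). By minimality $P=\CC cP\subseteq N$, so $P$ is the test module.
\end{proof}

Theorems~\ref{t.exist} and~\ref{t.equiv} together give:

\begin{corollary}\label{t.length}
If $R$ is $F$-finite, then every chain of $F$-pure submodules of a coherent $\CC$-module is finite.
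\end{corollary}

\begin{example}\label{e.counter}
We show that $F$-finiteness is needed in Theorem~\ref{t.exist}, and that subquotients are needed in Theorem~\ref{t.equiv}. The ring is a localized polynomial ring in infinitely many variables, a device of Nagata and Hochster, cf.\ \cite{Hoc73}.

Let $A$ be obtained from $\mathbb{F}_p[x_1,x_2,\ldots]$ by inverting all polynomials divisible by no variable. Each non-zero element of $A$ is a unit times a monomial, and the sum of two distinct coprime monomials is a unit. An ideal containing two monomials thus contains their greatest common divisor, so $A$ is a principal ideal domain. Put $R=A[y]$ and $J_n=(y,x_1\cdots x_n)$. Let $\CC_e$ consist of the $p^{-e}$-linear maps $R\to R$ that preserve $(y)$ and all $J_n$.

The standard Frobenius splitting sends a monomial to its $p$th root if it has one, and to $0$ otherwise. It extends to the localization $R$ and preserves squarefree monomial ideals, so it lies in $\CC_1$. As it sends $r^p$ to $r$, every $\CC$-submodule of $R$ is $F$-pure.

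Let $N\neq0$ be such a submodule, choose a non-zero polynomial $f\in N$, and let $p^e$ exceed all exponents in $f$. The monomials with exponents less than $p^e$ form a basis of $F^e_*R$, so a multiple $\psi$ of a suitable coordinate function satisfies $\psi(f)=1$. The map $y\psi$ has image in $(y)$ and hence lies in $\CC_e$. It follows that $y\in N$, and that $\tau(N,\CC)=(y)$.

Thus every $\CC$-submodule of $R$ has a test module, although $J_1\supsetneq J_2\supsetneq\cdots$ is an infinite chain of $F$-pure submodules. The quotient $R/(y)=A$ has no test module, since its non-zero submodules $(x_1\cdots x_n)$ intersect in $0$.
\end{example}

\section{Discreteness of jumping numbers}\label{s.discrete}
Let $R$ be $F$-finite, $M$ a coherent $\CC$-module and $\fra\subseteq R$ an ideal. For real $t\geq0$ let $\CC^t$ be the Cartier algebra with $\CC^t_e=\CC_e\fra^{\lceil t(p^e-1)\rceil}$, and let $P_t$ be the largest $F$-pure $\CC^t$-submodule of $M$. By Theorem~\ref{t.exist} the test module
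\[
  \tau_t=\tau(M,\CC,\fra^t):=\tau(M,\CC^t)
\]
exists and is $F$-pure over $\CC^t$.

\begin{lemma}\label{t.monotone}
If $0\leq s<t$, then $P_t\subseteq P_s$ and $\tau_t\subseteq\tau_s$.
\end{lemma}
\begin{proof}
We have $P_t\subseteq\CC^s_+P_t$, so $P_t\subseteq P_s$ by Lemma~\ref{t.basic}(a). For $f\in\fra$ and an integer $j\geq t$ we have $f^jP_s=\sum_{e\geq1}\CC^s_ef^{j(p^e-1)}f^jP_s\subseteq\CC^t_+f^jP_s$, and likewise $f^jP_s\subseteq P_t$. So $P_s$ and $P_t$ coincide outside $V(\fra)$.

Let $\eta$ be a generic point of $\Supp P_t$. As $\Ann_RP_t$ is radical, there is $g\notin\eta$ with $g\eta P_t=0$. If $\fra\subseteq\eta$, then $t>0$ gives $gP_t\subseteq\sum_{e\geq1}\CC_eg^{p^e}\fra P_t=0$, which is impossible. Hence $\eta\notin V(\fra)$. So $\eta$ is also a generic point of $\Supp P_s$, and $(\tau_s)_\eta=(P_s)_\eta=(P_t)_\eta$. Since $\tau_s$ is a $\CC^t$-submodule, it contains $\tau_t$.
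\end{proof}

Now let $R$ be generated by $x_1,\ldots,x_n$ over an $F$-finite field $k$, and fix generators $m_j$ of $M$. For real $d\geq0$ let $R_d$ be the $k$-span of the monomials with all exponents at most $d$, and put $M_d=\sum_jR_dm_j$. As in \cite[Definition~4.8]{Bli13}, the pair $(M,\CC)$ is \emph{gauge bounded} if there are a constant $B\geq0$ and homogeneous generators $\psi$ of the right $R$-module $\CC_+$ such that
\begin{equation}\label{e.gauge}
  \psi(M_d)\subseteq M_{d/q+B}\qquad\text{for all }d\geq0,\text{ where }q=p^{\deg\psi}.
\end{equation}
The proof below condenses the contraction argument of \cite{And00}, \cite{BMS08} and \cite[Section~4]{Bli13}.

\begin{theorem}
Let $R$ be of finite type over an $F$-finite field. Assume that $\CC$ is finitely generated over $R$ or, more generally, that $(M,\CC)$ is gauge bounded. Then for each $T>0$ only finitely many modules occur among the $\tau_t$ and $P_t$ with $0\leq t\leq T$.
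\end{theorem}
\begin{proof}
We first check that finite generation implies gauge boundedness. Let $\psi\in\CC_e$ and $q=p^e$. Each element of $M_d$ is a sum of terms $r^q\beta x^\gamma m_j$, where $r\in R_{d/q}$, the scalar $\beta$ belongs to a fixed basis of $k$ over $k^q$, and the exponents of $x^\gamma$ are less than $q$. There are finitely many elements $\psi(\beta x^\gamma m_j)$, and \eqref{e.gauge} holds for $\psi$ as soon as $M_B$ contains them. So one constant $B_0$ serves for a finite set of homogeneous algebra generators of positive degree. Their products generate $\CC_+$ as a right $R$-module, and satisfy \eqref{e.gauge} with $B=B_0(1+p^{-1}+p^{-2}+\cdots)$.

Now assume \eqref{e.gauge}. We may take $T$ to be an integer. Choose $a$ such that $\fra$ has generators in $R_a$. Let $N$ be an $F$-pure $\CC^t$-submodule with $t\leq T$, and let $d\geq0$ be the least integer such that $N\cap M_d$ generates $N$. We have
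\[
  N=\sum_\psi\psi\bigl(\fra^{\lceil t(q-1)\rceil}N\bigr).
\]
The module $\fra^{\lceil t(q-1)\rceil}N$ has generators over $R$ in $M_{d+Taq}$. Since $R_q$ spans $R$ over the subring of $q$th powers, it has generators over that subring in $M_{d+(Ta+1)q}$. By \eqref{e.gauge}, its image under $\psi$ has generators over $R$ in $M_{d/q+Ta+1+B}$. Hence $d\leq d/2+Ta+1+B$, that is, $d\leq D:=2(Ta+1+B)$.

Each $\tau_t$ and each $P_t$ with $t\leq T$ is thus determined by its intersection with the finite-dimensional space $M_D$. Both families are chains by Lemma~\ref{t.monotone}, so both are finite.
\end{proof}

\section{Questions}

\begin{question}
The modules $U_n$ are defined in terms of all submodules of $M$, so the element $c$ of Proposition~\ref{t.key} is not explicit. Is there a formula for such an element in terms of finitely many operators $\phi_i$ with $\sum_i\phi_i(M)=M$?
\end{question}

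\begin{question}
The ring in Example~\ref{e.counter} is not local. Do test modules exist for all Cartier algebras over a complete local ring whose residue field is not $F$-finite?
\end{question}

\begin{thebibliography}{BMS08}

\bibitem[Aji26]{Aji26}
R.~Ajit, \emph{Test ideals can be computed by boundaries}, with an appendix joint with D.~Apsley, arXiv:2610.38163.

\bibitem[And00]{And00}
G.~W.~Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem[Bli13]{Bli13}
M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013), 49--83; arXiv:0912.2255.

\bibitem[BB11]{BB11}
M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011), 85--123.

\bibitem[BMS08]{BMS08}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

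\bibitem[BS19]{BS19}
M.~Blickle and A.~St\"abler, \emph{Functorial test modules}, J. Pure Appl. Algebra \textbf{223} (2019), 1766--1800.

\bibitem[ES14]{ES14}
N.~Epstein and K.~Schwede, \emph{A dual to tight closure theory}, Nagoya Math. J. \textbf{213} (2014), 41--75.

\bibitem[Fed83]{Fed83}
R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Gab04]{Gab04}
O.~Gabber, \emph{Notes on some $t$-structures}, in: Geometric aspects of Dwork theory, de Gruyter, Berlin, 2004, 711--734.

\bibitem[Hoc73]{Hoc73}
M.~Hochster, \emph{Non-openness of loci in Noetherian rings}, Duke Math. J. \textbf{40} (1973), 215--219.

\bibitem[HH90]{HH90}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[Sch11]{Sch11}
K.~Schwede, \emph{Test ideals in non-$\mathbb{Q}$-Gorenstein rings}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5925--5941.

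\end{thebibliography}

\end{document}
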